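\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{defn}
\newenvironment{definition}{\par\medskip\refstepcounter{defn}\noindent{\bf Definition \arabic{defn}.}}{\par\medskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}

\title{A short proof that relatively hyperbolic groups inherit free abelian second cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be hyperbolic relative to finitely many 1-ended finitely presented subgroups $P_i$, with locally connected Bowditch boundary. Mihalik and Swenson proved that $H^2(G,\Z G)$ is free abelian whenever all the groups $H^2(P_i,\Z P_i)$ are. We give a short proof that uses only 1-cochains and finite loops in graphs. It shows that the kernel of restriction to the peripheral cosets is free abelian, whatever the second cohomology of the $P_i$ may be.
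\end{abstract}

\section{Introduction}

A question usually attributed to H. Hopf asks whether every finitely presented group $G$ has $H^2(G,\Z G)$ free abelian. R. Geoghegan and M. Mihalik \cite{GM85} showed that this property is equivalent to semistability of the first homology of $G$ at $\infty$. Our purpose is to give a simple proof of the following theorem of M. Mihalik and E. Swenson.

\begin{theorem}\label{Main} {\rm (\cite{MS}, Theorem 1.1)}
Let $G$ be a finitely generated group, hyperbolic relative to a collection $\mathcal P=\{P_1,\ldots,P_n\}$ of 1-ended finitely presented subgroups. Assume that $\partial(G,\mathcal P)$ is locally connected and that every $H^2(P_i,\Z P_i)$ is free abelian. Then $H^2(G,\Z G)$ is free abelian.
\end{theorem}

In \cite{MS} the group $G$ is also assumed to be 1-ended, finitely presented and distinct from the $P_i$. We have no use for these assumptions. Known reductions, together with the local connectivity theorem of A. Dasgupta and G. C. Hruska \cite{DH}, lead to the general form recorded in \cite{HM}.

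\begin{corollary}\label{Cor}
Let $G$ be finitely presented and hyperbolic relative to finitely presented subgroups $P_1,\ldots,P_n$. If every $H^2(P_i,\Z P_i)$ is free abelian, then so is $H^2(G,\Z G)$.
\end{corollary}

The proof in \cite{MS} first shows that a cusped space for $(G,\mathcal P)$ has semistable fundamental group at $\infty$. A proper homotopy between two rays is then made simplicial, possibly infinitely many disks and half planes are cut from its domain, and surfaces are glued in so that the resulting map is proper. M. Haulmark and M. Mihalik \cite{HM} use the same excision theorem to prove the analogue of Corollary \ref{Cor} for semistability of the fundamental group, in which both hypothesis and conclusion are stronger.

We work with cohomology directly, where we can use the fact that subgroups of free abelian groups are free. To a locally finite graph $\Gamma$ we attach a group $E(\Gamma)$ of classes of 1-cochains, which for a Cayley graph of $G$ is $H^2(G,\Z G)$. Hyperbolicity and local connectivity enter only through the next result.

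\begin{theorem}\label{Graph}
If $X$ is a connected, locally finite hyperbolic graph and $\partial X$ is locally connected, then $E(X)$ is free abelian.
\end{theorem}

To deduce Theorem \ref{Main}, restrict cochains to the peripheral cosets. The image of this map lies in a direct sum of copies of the $H^2(P_i,\Z P_i)$. Classes in the kernel extend over the horoballs, and this embeds the kernel in $E(X)$, where $X$ is the cusped space. So image and kernel are both free. No proper homotopies, simplicial approximations or surgeries are needed.

Several of the ideas come from earlier work. The plan of treating the cusped space first, and of using small connected subsets of its boundary to move paths outward, is that of \cite{MS}. For hyperbolic groups, the link between local connectivity and semistability is due to Geoghegan (see \cite{BM}). Our last step is a concrete version of part of the exact sequence of a group pair, due to R. Bieri and B. Eckmann \cite{BE}. When $G$ and the $P_i$ have type $F_\infty$, J. Manning and O. Wang \cite{MW}, extending work of M. Bestvina and G. Mess \cite{BM}, identify $H^2(G,\mathcal P;\Z G)$ with $\check H^1(\partial(G,\mathcal P))$. For such groups Theorem \ref{Main} follows from that exact sequence and the freeness of $\check H^1$ of a Peano continuum. As is explained in \cite{MS}, their construction asks for more than finite presentability, even in low degrees. Theorem \ref{Graph} takes its place here. The proof of Theorem \ref{Main} below uses no result from the papers mentioned in this introduction.

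Section \ref{SecCor} derives Corollary \ref{Cor} and is not used afterwards. Section \ref{SecE} defines $E(\Gamma)$ and gives a test for freeness. Section \ref{SecHyp} treats hyperbolic graphs and cusped spaces. Theorems \ref{Graph} and \ref{Main} are proved in Sections \ref{SecGraph} and \ref{SecMain}.

\section{The Proof of Corollary \ref{Cor}}\label{SecCor}

This reduction is not new; compare \cite[\S2]{MS} and \cite[\S2]{HM}. By M. Dunwoody's theorem \cite{Dun}, a finitely presented group splits as a finite graph of groups with finite edge groups and with finite or 1-ended vertex groups. Call the 1-ended vertex groups its \emph{factors}. They are finitely presented. We quote four results about a finitely presented group $A$.

\begin{enumerate}
\item $H^2(A,\Z A)$ is free abelian if and only if the same holds for each factor of $A$ \cite[Theorem 4]{M87}.
\item If $A$ is hyperbolic relative to finitely presented subgroups, then it is hyperbolic relative to the collection of their factors \cite[Corollary 1.14]{DS}.
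\item Let $A$ be relatively hyperbolic and split over finite groups, with each peripheral subgroup conjugate into a vertex group. Then each vertex group $V$ is hyperbolic relative to representatives of the $V$-conjugacy classes of its infinite intersections with conjugates of peripheral subgroups \cite[Lemma 4.9]{BW}.
\item If $A$ is 1-ended and hyperbolic relative to infinite proper subgroups, then the boundary of the pair is locally connected \cite[Theorem 1.1]{DH}. For the empty collection see \cite{BM,Swa}.
\end{enumerate}

By (1) and (2) we may assume that each $P_i$ is 1-ended, and hence conjugate into a factor of $G$. Since the edge groups are finite, (3) shows that each factor $V$ of $G$ is hyperbolic relative to finitely many conjugates of the $P_i$. If $V$ is one of these conjugates, then $H^2(V,\Z V)$ is free abelian by hypothesis. Otherwise it is free abelian by (4) and Theorem \ref{Main}. Now apply (1) to $G$. \hfill$\Box$

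\section{Cochains at $\infty$}\label{SecE}

Let $\Gamma$ be a connected, locally finite graph, possibly with multiple edges. A \emph{path} is a finite edge path and a \emph{loop} is a closed path. For a set $F$ of vertices, $\Gamma-F$ denotes the subgraph spanned by the other vertices.

A \emph{cochain} is a function $\omega$ on oriented edges that changes sign when an edge is reversed. Its values lie in $\Z$ unless we specify $\Z^r$. For a path $\gamma$, let $\omega(\gamma)$ be the sum of $\omega$ along $\gamma$. A function $f$ on vertices gives a cochain $df$, whose value on an edge from $x$ to $y$ is $f(y)-f(x)$. We call $\omega$ \emph{exact on} a set if it vanishes on all loops in that set. On a subgraph this is equivalent to having the form $df$ there.

\begin{definition}
A cochain $\omega$ is \emph{almost closed} if, for every $L$, only finitely many loops $\gamma$ of length $\leq L$ have $\omega(\gamma)\neq0$. It is \emph{exact at $\infty$} if it is exact on $\Gamma-F$ for some finite $F$, or equivalently if $\omega=df+\phi$ with $\phi$ finitely supported. By local finiteness the second condition implies the first. Set
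$$E(\Gamma)=\{\hbox{almost closed cochains}\}/\{\hbox{cochains exact at }\infty\}.$$
\end{definition}

This is a form of J. Roe's coarse cohomology \cite{Roe} in degree two. The next lemma is the dimension shift familiar from the theory of ends, carried out one degree higher.

\begin{lemma}\label{Shift}
If $\Gamma$ is the Cayley graph of a group $G$ for a finite generating family $S$ (repetitions allowed), then $E(\Gamma)\cong H^2(G,\Z G)$.
\end{lemma}

\begin{proof}
Let $\Z^G$ be the module of all functions $G\to\Z$, with $(gf)(x)=f(xg)$. The finitely supported functions form a copy of $\Z G$; let $Q$ be the quotient. The module $\Z^G$ is coinduced, so its cohomology vanishes in positive degrees \cite[III.6]{Bro}. Hence $H^2(G,\Z G)\cong H^1(G,Q)$, the group of derivations $G\to Q$ modulo principal derivations.

Let $\Phi$ be the free group on $S$. A cochain $\omega$ defines a derivation $D_\omega:\Phi\to\Z^G$ by
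$$D_\omega(w)(x)=\omega(\hbox{the path from $x$ labeled $w$}).$$
A derivation of $\Phi$ is freely determined by its values on the finite set $S$. So $\omega\mapsto D_\omega$ identifies cochains modulo finitely supported cochains with derivations $\Phi\to Q$. Such a derivation descends to $G$ exactly when it kills every word that is trivial in $G$. This says that each such word labels only finitely many loops on which $\omega\ne0$, that is, $\omega$ is almost closed. Finally $D_{df}(w)=wf-f$, so the principal derivations correspond to the cochains that are exact at $\infty$.
\end{proof}

\begin{definition}
For a $\Z^r$-valued cochain $\omega$ and a finite set of vertices $F$, let $\Lambda(F)\leq\Z^r$ be generated by the values of $\omega$ on loops in $\Gamma-F$. These groups decrease as $F$ grows. We call $\omega$ \emph{stable} if there is a finite $F$ with $\Lambda(F')=\Lambda(F)$ for all finite $F'\supset F$.
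\end{definition}

The following test is a variant of one direction of the criterion in \cite{GM85}. Its last step is the usual proof of Pontryagin's criterion for freeness \cite[\S19]{Fuchs}.

\begin{lemma}\label{Test}
Suppose $E(\Gamma)$ is countable and, for all $r$, every almost closed $\Z^r$-valued cochain is stable. Then $E(\Gamma)$ is free abelian.
\end{lemma}

\begin{proof}
List the elements of $E(\Gamma)$ as $[\omega_1],[\omega_2],\ldots$. Let $A_r$ be the subgroup of classes that have a positive multiple in the span of $[\omega_1],\ldots,[\omega_r]$. Let $\Lambda\leq\Z^r$ be the stable value of $\Lambda(F)$ for $\omega=(\omega_1,\ldots,\omega_r)$.

If $[\alpha]\in A_r$, then $k\alpha-a\cdot\omega$ is exact at $\infty$ for some $k\geq1$ and $a\in\Z^r$. So the homomorphism $h:\Lambda\to\mathbb Q$ given by $h(\lambda)=a\cdot\lambda/k$ satisfies
$$\alpha(\gamma)=h(\omega(\gamma))\quad\hbox{for all loops $\gamma$ outside some finite set.}$$
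However much we enlarge this finite set, the values $\omega(\gamma)$ still generate $\Lambda$. Therefore $h$ is integer valued and is determined by $[\alpha]$. It depends additively on $[\alpha]$, and $h=0$ implies $[\alpha]=0$. Thus $A_r$ embeds in ${\rm Hom}(\Lambda,\Z)$, and is free of finite rank.

The finitely generated group $A_{r+1}/A_r$ is torsion free by the definition of $A_r$, hence free. So any basis of $A_r$ extends to a basis of $A_{r+1}$. The union of such a sequence of bases is a basis of $E(\Gamma)$.
\end{proof}

\section{Hyperbolic Graphs and Cusped Spaces}\label{SecHyp}

Let $X$ be a connected, locally finite graph with edges of length one, and write $(x|y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$. Recall that $X$ is \emph{hyperbolic} if there is a $\delta$ such that any geodesics $\sigma,\tau$ from a point $v$ to points $x,y$ satisfy $d(\sigma(t),\tau(t))\leq\delta$ for $0\leq t\leq(x|y)_v$. Assume this holds, with $\delta\geq2$, and fix a base vertex $o$.

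We need only the basic properties of the boundary \cite[III.H.3]{BH}. The space $\overline X=X\cup\partial X$ is compact and metrizable, $X$ is open in it, and each point of $\partial X$ is a limit of vertices. Moreover, for $x_k,y_k\in X$,
\begin{equation}\label{conv}
\hbox{if $x_k\to\xi\in\partial X$, then $y_k\to\xi$ if and only if $(x_k|y_k)_o\to\infty$.}
\end{equation}
The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{Join}
Let $U$ be open in $\overline X$.
\begin{enumerate}
\item Each $\xi\in U\cap\partial X$ has an open neighborhood $V\subset U$ such that all geodesics between vertices of $V$ lie in $U$.
\item Each connected set $C\subset U\cap\partial X$ has an open neighborhood $W\subset U$ such that any two vertices of $W$ are joined by a path in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there are vertices $x_k,y_k\to\xi$ and points $z_k\notin U$ on geodesics from $x_k$ to $y_k$. The triangle inequality gives $(x_k|z_k)_o\geq(x_k|y_k)_o$. By (\ref{conv}), $z_k\to\xi$, a contradiction.

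For (2), choose $V_\xi$ as in part (1) for each $\xi\in C$. The vertices of $V_\xi$ lie in one class of the relation ``joined by a path in $U$''. If $\eta\in C\cap V_\xi$, then $V_\eta\cap V_\xi$ contains a vertex. So this class is a locally constant, hence constant, function of $\xi\in C$. Take $W=\bigcup_{\xi\in C}V_\xi$.
\end{proof}

Call a loop \emph{short} if its length is at most $2\delta+2$.

\begin{lemma}\label{Short}
Every loop $\gamma$ in $X$ is, as a 1-chain, a sum of short loops, each of which has a vertex on a geodesic between two vertices of $\gamma$.
\end{lemma}

\begin{proof}
Write $\gamma=(e_1,\ldots,e_m)$, where $e_i$ runs from $x_{i-1}$ to $x_i$ and $x_m=x_0$. Let $\sigma_i$ be a geodesic from $x_0$ to $x_i$, extended to be constant after it arrives. Then $\gamma$ is the sum of the triangles $(\sigma_{i-1},e_i,\sigma_i^{-1})$. For each integer $t\geq 0$ we have $d(\sigma_{i-1}(t),\sigma_i(t))\leq\delta$. Indeed, hyperbolicity applies if neither geodesic has arrived at time $t$, and otherwise the distance is at most $2$. Geodesics from $\sigma_{i-1}(t)$ to $\sigma_i(t)$, for $0<t<m$, therefore cut the triangle into short loops that meet $\sigma_i$.
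\end{proof}

Now let $G$ have a finite generating set $S$ such that $S\cap P_i$ generates $P_i$ for each $i$. Take a separate copy $S_i$ of each $S\cap P_i$, and let $\Gamma$ be the Cayley graph for $S\sqcup S_1\sqcup\cdots\sqcup S_n$. For each $i$ and each left coset $c$ of $P_i$, let $\Gamma_c$ consist of the vertices in $c$ and the $S_i$-edges between them. Each $\Gamma_c$ is a copy of a Cayley graph of $P_i$, and no two of them share an edge.

\begin{definition} (D. Groves and J. Manning \cite{GrM})
The \emph{horoball} $\mathcal H_c$ is the graph with vertex set $c\times\{0,1,2,\ldots\}$ and the following edges. Level $0$ is a copy of $\Gamma_c$. Each $(v,k)$ is joined to $(v,k+1)$. For $k\geq1$, the vertex $(v,k)$ is joined to $(w,k)$ when $0<d_{\Gamma_c}(v,w)\leq2^k$. The \emph{cusped space} is obtained from $\Gamma$ by attaching every $\mathcal H_c$ along $\Gamma_c$.
\end{definition}

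The cusped space is a connected, locally finite graph. It is hyperbolic exactly when $G$ is hyperbolic relative to $\mathcal P$ \cite[Theorem 3.25]{GrM}, and $\partial(G,\mathcal P)$ is then its boundary. Our repeated generators only add parallel edges to the graph of \cite{GrM}, which does not change its quasi-isometry type.

\section{The Proof of Theorem \ref{Graph}}\label{SecGraph}

If $X$ is finite then $E(X)=0$, so assume $\partial X\neq\emptyset$. We check the hypotheses of Lemma \ref{Test}. An almost closed cochain defines a finitely supported function on the countable set of short loops. By Lemma \ref{Short}, this function determines the cochain up to an exact one. So $E(X)$ is countable.

Let $\omega$ be an almost closed $\Z^r$-valued cochain. We must show that it is stable. Let $K$ be the finite set of vertices of those short loops on which $\omega\neq0$. For each $\xi\in\partial X$, use Lemma \ref{Join}(1) and local connectivity to choose in turn:
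\begin{itemize}
\item an open neighborhood $U_\xi$ of $\xi$ in $\overline X$ such that geodesics between its vertices miss $K$;
\item a connected neighborhood $C_\xi$ of $\xi$ in $\partial X$ with $C_\xi\subset U_\xi$;
\item an open neighborhood $V_\xi\subset U_\xi$ of $\xi$ in $\overline X$ such that $V_\xi\cap\partial X\subset C_\xi$ and geodesics between vertices of $V_\xi$ lie in $U_\xi$.
\end{itemize}
By Lemma \ref{Short}, $\omega$ is exact on each $U_\xi$.

Fix a metric for $\overline X$, and for each vertex $x$ let $p(x)$ be a nearest point of $\partial X$. Call an edge $e$ with end points $x,y$ \emph{good} if a single $V_\xi$ contains $e$, $p(x)$ and $p(y)$. By compactness and (\ref{conv}), any sequence of distinct edges has a subsequence converging to some $\xi\in\partial X$. The images of their end points under $p$ also converge to $\xi$, so these edges are eventually good. Hence only finitely many edges fail to be good. Let $F$ be the set of their end points.

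Let $F'\supset F$ be finite, and let $\gamma=(e_1,\ldots,e_m)$ be a loop in $X-F$, where $e_i$ runs from $x_{i-1}$ to $x_i$ and indices are read mod $m$. It suffices to find a loop in $X-F'$ on which $\omega$ takes the value $\omega(\gamma)$.

Write $U_i,C_i,V_i$ for the sets attached to a boundary point which shows that $e_i$ is good. Lemma \ref{Join}(2) gives an open set $W_i\supset C_i$, any two of whose vertices are joined by a path in the open set $U_i\setminus F'$. The boundary point $p(x_i)$ lies in $V_i\cap V_{i+1}$, and hence in $C_i\cap C_{i+1}$. So we can choose a vertex
$$y_i\in V_i\cap V_{i+1}\cap W_i\cap W_{i+1}.$$
A geodesic $\alpha_i$ from $x_i$ to $y_i$ lies in $U_i\cap U_{i+1}$. Let $\beta_i$ be a path from $y_{i-1}$ to $y_i$ in $U_i\setminus F'$. The loop $(\alpha_{i-1},\beta_i,\alpha_i^{-1},e_i^{-1})$ lies in $U_i$, so
$$\omega(e_i)=\omega(\alpha_{i-1})+\omega(\beta_i)-\omega(\alpha_i).$$
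Summing over $i$ gives $\omega(\gamma)=\omega(\beta)$ for the loop $\beta=(\beta_1,\ldots,\beta_m)$ in $X-F'$. Thus $\Lambda(F')=\Lambda(F)$, and $\omega$ is stable. \hfill$\Box$

\section{The Proof of Theorem \ref{Main}}\label{SecMain}

Let $\Gamma$ and the $\Gamma_c$ be as in Section \ref{SecHyp}, and let $X\supset\Gamma$ be the cusped space. By Lemma \ref{Shift}, each $E(\Gamma_c)$ is free abelian, and we must show that $E(\Gamma)$ is.

Fix a finite presentation of each $P_i$ on the generators $S_i$. An almost closed cochain on $\Gamma$ vanishes on all but finitely many of the loops labeled by these relators. It is therefore exact on all but finitely many $\Gamma_c$, and restriction defines a homomorphism
$$R:E(\Gamma)\longrightarrow\bigoplus_cE(\Gamma_c).$$

\begin{lemma}\label{Kernel}
The kernel of $R$ embeds in $E(X)$.
\end{lemma}

\begin{proof}
Let $Z$ be the group of almost closed cochains on $\Gamma$ that are exact on every $\Gamma_c$. The natural map $Z\to\ker R$ is onto. Indeed, if $R[\omega]=0$, then $\omega|_{\Gamma_c}=df_c+\phi_c$ with $\phi_c$ finitely supported, and we may take $\phi_c=0$ for all but finitely many $c$. Extend each $\phi_c$ by zero. Since the $\Gamma_c$ share no edges, $\omega-\sum_c\phi_c$ is a representative of $[\omega]$ in $Z$.

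Given $\omega\in Z$, write $\omega|_{\Gamma_c}=df_c$, and extend $f_c$ to $\mathcal H_c$ by $f_c(v,k)=f_c(v)$. Define $\hat\omega$ on $X$ to be $\omega$ on $\Gamma$ and $df_c$ on $\mathcal H_c$. As $f_c$ is unique up to a constant, $\omega\mapsto\hat\omega$ is a well defined homomorphism.

The cochain $\hat\omega$ vanishes on any loop contained in one horoball. Any other loop $\gamma$ is, up to cyclic permutation, a concatenation of edges of $\Gamma$ and \emph{excursions}, meaning paths in some $\mathcal H_c$ with both end points in $\Gamma_c$. Replace each excursion by any path in that $\Gamma_c$ with the same end points. Since $\hat\omega$ is exact on $\mathcal H_c$, the resulting loop $\gamma'$ in $\Gamma$ satisfies
\begin{equation}\label{drop}
\hat\omega(\gamma)=\omega(\gamma').
\end{equation}
We apply this twice.

\smallskip
\emph{The cochain $\hat\omega$ is almost closed.} If such a loop $\gamma$ has length $\leq L$, it stays in levels $\leq L$, so $\gamma'$ can be chosen of length $\leq2^LL$. If also $\hat\omega(\gamma)\neq0$, then by (\ref{drop}) there are only finitely many possibilities for $\gamma'$. Since $\gamma$ shares a vertex with $\gamma'$ and $X$ is locally finite, there are only finitely many possibilities for $\gamma$.

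\smallskip
\emph{The cochain $\hat\omega$ is exact at $\infty$ if and only if $\omega$ is.} The forward implication follows by restriction. Conversely, let $\omega$ be exact on $\Gamma-F$ with $F$ finite. Each $\Gamma_c$ is 1-ended, so all but finitely many of its vertices lie in one component of $\Gamma_c-F$. Only finitely many $\Gamma_c$ meet $F$. Hence there is a finite $F'\supset F$ such that, for every $c$, any two vertices of $\Gamma_c-F'$ are joined in $\Gamma_c-F$. If $\gamma$ lies in $X-F'$, we can then choose $\gamma'$ in $\Gamma-F$, and (\ref{drop}) gives $\hat\omega(\gamma)=0$.

\smallskip
So $\omega\mapsto[\hat\omega]$ is a homomorphism $Z\to E(X)$ with the same kernel as the surjection $Z\to\ker R$.
\end{proof}

By Lemma \ref{Kernel} and Theorem \ref{Graph}, the kernel of $R$ is free abelian. The image of $R$ is free abelian as well, being a subgroup of $\bigoplus_cE(\Gamma_c)$. Therefore
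$$H^2(G,\Z G)\cong E(\Gamma)\cong\ker R\oplus{\rm im}\,R$$
is free abelian. \hfill$\Box$

\end{document}
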